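# Constructibility of minimal models in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serebrennikov proved that, in a family of good klt minimal models in characteristic zero, the fibres isomorphic or crepant birational to a given one form a constructible set. We prove this in every positive characteristic and every dimension, for strongly $F$-regular pairs. We also show that such a pair has finitely many very ample numerical classes of bounded degree, up to automorphisms. No assumption is made on the fibres of the Iitaka fibration or on the Cartier index. In characteristic zero we extend the birational statement to arbitrary projective families.

## 1. Introduction

Let $k$ be an algebraically closed field and $S$ a $k$-scheme of finite type.

A *pair* $(X,B)$ is a normal projective variety with an effective $\mathbb R$-divisor. It is a *log pair* if $K_X+B$ is $\mathbb R$-Cartier. A divisor is *semiample* if it is $\mathbb R$-linearly equivalent to the pullback of an ample $\mathbb R$-divisor under a contraction. A *crepant model* of $(X,B)$ is a log pair $(Z,B_Z)$ with a birational map to $X$ such that $K_Z+B_Z$ and $K_X+B$ have the same pullback to a common normal model.

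A *family of pairs* is a flat projective morphism $\mathcal X\to S$ with normal integral geometric fibres, together with a sum $\mathcal B=\sum b_j\mathcal B_j$. Here $b_j>0$, and the $\mathcal B_j$ are closed subschemes, flat over $S$, whose geometric fibres are distinct prime divisors. Let
$$\operatorname{Iso}_{(X,B)}\subset \operatorname{Bir}_{(X,B)}\subset S(k)$$
be the sets of points whose fibre is isomorphic to $(X,B)$, respectively is a crepant model of it.

### Previous results

The strongest known result is the following.

**Theorem** (Serebrennikov [S3, Theorem A]). *Let $\operatorname{char}k=0$. If $(X,B)$ and all fibres of the family are klt log pairs with semiample log canonical divisor, then $\operatorname{Iso}_{(X,B)}$ and $\operatorname{Bir}_{(X,B)}$ are constructible.*

Its proof uses the minimal model program and the Calabi–Yau case, which was proved with period maps in [S1]; see also [S2]. The existence of minimal models and abundance in characteristic zero have been announced in [OAI]. Abundance allows "nef" in place of "semiample" in this theorem.

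In any characteristic, constructibility of the isomorphism locus amounts to a finiteness statement for polarizations [S1, Theorem D]. In characteristic $p$, that statement is known for abelian varieties [NN], for K3 surfaces with $p>2$ [LM], and for Enriques surfaces [BMS]. It is elementary when $\pm K_X$ is ample or $k=\overline{\mathbb F}_p$. I know of no general result.

### New results

Strong $F$-regularity is the standard counterpart of klt in characteristic $p$. Smooth varieties are strongly $F$-regular.

**Theorem A.** *Let $\operatorname{char}k=p>0$. Let $(X,B)$ be a strongly $F$-regular log pair such that $K_X+B$ or $-(K_X+B)$ is semiample. Let $(\mathcal X,\mathcal B)\to S$ be any family of pairs.*

1. *The set $\operatorname{Iso}_{(X,B)}$ is constructible.*
2. *If all geometric fibres are strongly $F$-regular, then $\operatorname{Bir}_{(X,B)}$ is constructible, and the fibres over it form finitely many isomorphism classes.*

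**Theorem B.** *Let $(X,B)$ be as in Theorem A, of dimension $n$, and let $c>0$.*

1. *The group $\operatorname{Aut}(X,B)$ has finitely many orbits on the numerical classes of very ample divisors $L$ with $L^n\le c$ and $B\cdot L^{n-1}\le c$.*
2. *Suppose $X$ is smooth, $B=0$ and $K_X$ is semiample. Up to isomorphism, there are finitely many smooth projective varieties that have nef canonical class, are birational to $X$, and admit an embedding of degree at most $c$.*

Thus Serebrennikov's theorem holds in every characteristic, with klt read as strongly $F$-regular when $p>0$. The general fibre of the Iitaka fibration may be singular or non-reduced, and $p$ may divide the index of $K_X+B$.

The third result concerns ordinary birational equivalence. Its first part is deduced from [S3] and [HMX], and removes all hypotheses on the fibres.

**Theorem C.** *Let $X$ be a smooth projective variety and $\mathcal X\to S$ a projective morphism. Let $\Sigma\subset S(k)$ be the set of points whose fibre is a variety birational to $X$.*

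1. *If $\operatorname{char}k=0$ and $X$ has a good minimal model, then $\Sigma$ is constructible. It is closed if $\mathcal X\to S$ is smooth.*
2. *If $\operatorname{char}k>0$, $K_X$ is semiample, and $\mathcal X\to S$ is smooth with all $K_{\mathcal X_s}$ nef, then $\Sigma$ is closed.*

Granting [OAI], part 1 applies to every non-uniruled $X$. Nothing below uses [OAI], and Theorems A and B are independent of [S1–S3]. We do not prove the cone conjecture, or finiteness of minimal models without a degree bound.

**Method.** We descend all the polarized models to one finitely generated field, bound the heights of their equations, and count. Small sections are produced by a version of Viehweg's positivity argument [Vi], with the Frobenius trace replacing vanishing theorems as in [Sch, Pa]. A Wronskian-type argument then turns small sections into small equations. Theorems A and B need no resolution of singularities and no minimal model program.

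**Standard facts.** Besides Hilbert and Chow schemes, we use the following.

- For a normal projective variety, Weil divisors modulo algebraic equivalence form a finitely generated group. Over a finite field, the class group itself is finitely generated. See [Ka].
- Every algebraically trivial Weil divisor class is pulled back from $\operatorname{Pic}^0(\operatorname{Alb})$ by the Albanese rational map [La, VI §1].
- For a bounded collection of polarized varieties $(Z,L)$, there is one $m$ such that $mL+P$ is very ample for all numerically trivial $P$ [Kl].

The *transform* of a Cartier divisor on another normal projective birational model is obtained by pulling back to a common model and pushing forward. In Sections 2–5 the characteristic is $p>0$, and $q=p^e$.

## 2. Strongly $F$-regular pairs

Consider a function field of transcendence degree $n$ over a perfect field, and let $\mathcal C$ be the Cartier operator on its $n$-forms. Given a $p$-basis $x_1,\dots,x_n$, put $dx=dx_1\wedge\dots\wedge dx_n$. Every function has a unique expansion $f=\sum_{\mathbf a\in[0,q)^n}f_{\mathbf a}^q\,x^{\mathbf a}$. With $\mathbf a^*=(q-1-a_i)_i$,
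$$\mathcal C^e(x^{\mathbf a^*}f\,dx)=f_{\mathbf a}\,dx. \tag{1}$$
Fix a nonzero $n$-form $\omega$ and put $T^e(f)=\mathcal C^e(f\omega)/\omega$, so that $T^e(u^qf)=uT^e(f)$. Since $\mathcal C$ preserves regular forms, every divisorial valuation $v$ satisfies
$$v(\mathcal C^e\eta)\ge\Big\lfloor \frac{v(\eta)}q\Big\rfloor,\qquad v(T^ef)\ge\Big\lfloor\frac{v(f)-(q-1)v(\omega)}q\Big\rfloor. \tag{2}$$

Let $K_X=\operatorname{div}\omega$. Call $h$ *$e$-admissible* on an open set if $\operatorname{div}h\ge(q-1)(K_X+B)$ there. By duality, the maps $\mathrm{Fr}^e_*\mathcal O(\lceil(q-1)B\rceil)\to\mathcal O$ are exactly the maps $T^e(h\,\cdot)$ with $h$ admissible.

We say that $f\in\mathcal O_{X,z}$ *splits at level $e$* if $T^e(hf)=1$ for some $h$ that is $e$-admissible near $z$. Equivalently, the map
$$\mathcal O\to \mathrm{Fr}^e_*\mathcal O(\lceil(q-1)B\rceil),\qquad 1\mapsto f,$$
splits at $z$. The pair is *strongly $F$-regular* if every nonzero element of every local ring splits at some level $e\ge1$.

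**Definition.** A pair over $k$ is *$\sigma$-regular* if the following holds. For every closed point $z$, every $0\ne f\in\mathcal O_z$, and every $t>0$ with $t\cdot\operatorname{mult}(\mathcal O_z/f)\le\sigma$, there is $e\geq1$ such that $f^{\lceil t(q-1)\rceil}$ splits at level $e$. Here mult is the Hilbert–Samuel multiplicity, taken to be $0$ for the zero ring.

Composing a splitting with itself shows that the same conclusion then holds near $z$ for all multiples of $e$.

The next proof compares thresholds with the $F$-signature, in the spirit of [BST].

**Lemma 2.1.** *A strongly $F$-regular pair is $\sigma$-regular for some $\sigma>0$. If all geometric fibres of a family are strongly $F$-regular, one $\sigma$ works for all closed fibres.*

*Proof.* Cover $X$ by finitely many affine charts $\operatorname{Spec}R$, each with the following data:

- a $p$-basis $x_1,\dots,x_n\in R$ of $k(X)$; we take $\omega=dx$, so that $K_X+B\ge0$ on the chart;
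- an element $0\neq c\in R$ with $\operatorname{div}c\ge K_X+B$;
- an $e_0$-admissible $h_0$ with $T^{e_0}(h_0c)=1$.

Put $q_0=p^{e_0}$. The function $h_0^qc^qx^{\mathbf a^*}$ has divisor at least $qq_0(K_X+B)$, so it is $(e+e_0)$-admissible. By (1), the corresponding map sends $x^{\mathbf b}$ to $\delta_{\mathbf{ab}}$ for $\mathbf a,\mathbf b\in[0,q)^n$.

Let $I\subset\mathcal O_z$ be the ideal of elements that do not split at level $e+e_0$. It contains $\mathfrak m^{[qq_0]}$. We have just seen that the $q^n$ monomials $x^{\mathbf b}$ are linearly independent modulo $I$. If $f^j\in I$ for $j=\lceil t(qq_0-1)\rceil$, then
$$q^n\le j\cdot\operatorname{length}\mathcal O_z/(f,\mathfrak m^{[qq_0]})\le\big(t\operatorname{mult}(\mathcal O_z/f)+o(1)\big)(qq_0)^n,$$
because Hilbert–Kunz multiplicity is at most Hilbert–Samuel multiplicity. Hence $\sigma=q_0^{-n}/2$ works on the chart.

For a family over an integral base, choose such data on the geometric generic fibre. By (1), the condition $T^{e_0}(h_0c)=1$ is an identity among finitely many rational functions. So the data spread out over a generically finite cover of $S$, and they specialize to data of the same kind on a general closed fibre. Noetherian induction finishes the proof. ∎

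The next lemma is standard when a log resolution exists.

**Lemma 2.2.** *A strongly $F$-regular log pair has only finitely many exceptional divisors $E$ with log discrepancy $\operatorname{ld}(E)\le1$.*

*Proof.* Work on an affine chart $\operatorname{Spec}R$ on which $K_X+B$ is an $\mathbb R$-combination of principal divisors. Recall that
$$\operatorname{ld}(E)=1+\operatorname{ord}_E\omega-\operatorname{ord}_E(K_X+B).$$
If $T^e(hf)=1$ with $h$ admissible, then (2) gives $\operatorname{ord}_Ef\le(q-1)\operatorname{ld}(E)$, as in [HW]. By quasi-compactness, each $0\ne f\in R$ has a constant $N_f>0$ such that
$$0\le\operatorname{ord}_Ef\le N_f\operatorname{ld}(E) \tag{3}$$
for all $E$ centred on the chart.

Suppose $E_1,E_2,\dots$ are distinct exceptional divisors with $\operatorname{ld}(E_i)\le1$. By (3), the sequence $\operatorname{ord}_{E_i}f$ is bounded for each $f\in k(X)^*$. Its limit along a non-principal ultrafilter defines a $\mathbb Z$-valued valuation $v$. Below, "almost all" refers to this ultrafilter.

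Choose $0\ne c\in R$ vanishing on $\operatorname{Sing}X\cup\operatorname{Supp}B$. Each $E_i$ is centred in that set, so $v(c)\ge1$.

We claim that $v$ is divisorial. The numbers $\operatorname{ord}_{E_i}\omega$ are bounded above, say by $N$. Let $f_1,\dots,f_n\in\mathcal O_v$ and write $df_1\wedge\dots\wedge df_n=J\omega$. This form is regular along almost all $E_i$, so $v(J)\ge-N$. Hence the image of $\bigwedge^n\Omega_{\mathcal O_v/k}$ in $k(X)\omega$ is free of rank one. If $\kappa$ is the residue field of $v$, it follows that $\dim_\kappa(\Omega_{\mathcal O_v/k}\otimes\kappa)\ge n$, and so $\dim_\kappa\Omega_{\kappa/k}\ge n-1$. Since $k$ is perfect, $\operatorname{trdeg}_k\kappa\ge n-1$. By Zariski's theorem, $v=m\operatorname{ord}_E$ for a prime divisor $E$ over $X$. By (3) applied to $c$, we have $\operatorname{ld}(E)>0$.

Choose a smooth affine neighbourhood $U$ of the generic point of $E$ on which $E$ is smooth and principal and the crepant boundary is supported on $E$. Almost all $E_i$ are centred on $U$, differ from $E$, and satisfy $\operatorname{ord}_{E_i}(E)=m$. The pair $(U,E)$ is plt with integral discrepancies. Therefore
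$$\operatorname{ld}(E_i)=\operatorname{ld}_{(U,E)}(E_i)+m\operatorname{ld}(E)>1,$$
a contradiction. ∎

**Lemma 2.3.** *If $(Z,B_Z)$ is strongly $F$-regular, the Albanese rational map of $Z$ is a morphism.*

*Proof.* Let $\pi:W\to Z$ be the normalized graph, with its map $\beta:W\to\operatorname{Alb}$. Let $z\in Z$ be a closed point.

The torsion subgroup of the class group of a strongly $F$-regular local ring is finite [Po, Corollary 3.3]. The torsion subgroup of $\operatorname{Pic}^0(\operatorname{Alb})(k)$ is divisible, so $\pi_*\beta^*$ maps it to zero in $\operatorname{Cl}(\mathcal O_z)$. Thus, for torsion $P$, the bundle $\beta^*P$ is represented over $\operatorname{Spec}\mathcal O_z$ by an exceptional divisor. This divisor is zero by the negativity lemma.

Let $\Gamma$ be the normalization of a curve in $\pi^{-1}(z)$. The map $\operatorname{Pic}^0(\operatorname{Alb})\to\operatorname{Pic}^0(\Gamma)$ kills all torsion points, so it is zero, and $\beta(\Gamma)$ is a point. This is impossible, since $W\to Z\times\operatorname{Alb}$ is finite. So $\pi$ is finite, hence an isomorphism. ∎

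## 3. Finiteness over a finitely generated field

Fix the following data:

- fields $\mathbb K\subset\mathbb L$, finitely generated over $\mathbb F_p$, with $\mathbb K$ algebraically closed in $\mathbb L$; put $r=\operatorname{trdeg}\mathbb K$ and $d=\operatorname{trdeg}_{\mathbb K}\mathbb L$;
- a nonzero form $\omega\in\Omega^{r+d}_{\mathbb L/\mathbb F_p}$, an integer $\rho\ge1$, and finitely many nonzero pluriforms $\Theta_i=f_i\omega^{\rho}$;
- real weights $w_i\ge0$ with $\sum w_i=1$;
- a number $0<\delta<1$, an integer $\ell_0$, and a finite set $\mathcal P$ of polynomials.

A *polarized model* is a normal projective variety $F\subset\mathbb P^{\ell_0}_{\mathbb K}$ with function field $\mathbb L$, together with a hyperplane divisor $L$, such that:

**(a)** The Hilbert polynomial of $F$ lies in $\mathcal P$.

**(b)** $\operatorname{div}_F\Theta_i\le0$ for all $i$. We put $B_F=-\rho^{-1}\sum w_i\operatorname{div}_F\Theta_i$.

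**(c)** For all $b\ge1$ and $0\ne s\in H^0(F,bL)$, and all sufficiently divisible $e$, a local equation of $s^{\lceil\delta(q-1)/b\rceil}$ splits at level $e$ at every point of $(F,B_F)$.

We do not assume that $F$ is geometrically reduced.

**Theorem 3.1.** *The polarized models fall into finitely many classes such that, for $(F,L)$ and $(F',L')$ in one class, there is a $\mathbb K$-isomorphism $\gamma:F\to F'$ with $\gamma^*\Theta_i=\Theta_i$ for all $i$ and $(d+2)\gamma^*L'\sim(d+2)L$.*

*Proof.* The case $d=0$ is trivial. "Bounded" means bounded independently of $(F,L)$, and $C$ denotes various such bounds. We assume $r\ge1$ and treat $r=0$ at the end.

Fix a morphism $\pi:\mathcal Z\to\mathcal Y$ of normal projective $\mathbb F_p$-varieties realizing $\mathbb K\subset\mathbb L$. Let $\mathcal V$ be the set of prime divisors of $\mathcal Z$ that map onto prime divisors of $\mathcal Y$. For $v\in\mathcal V$ and a Weil divisor $N$ on $\mathcal Y$, the multiplicity $v(N)$ of the pullback is defined.

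Fix a $p$-basis $t_1,\dots,t_r$ of $\mathbb K$. Fix an effective ample Cartier divisor $H$ on $\mathcal Y$ such that
$$|v(\omega)|,\ |v(f_i)|,\ |v(t_j)|\le v(H)\qquad\text{for all }v\in\mathcal V. \tag{4}$$
Put $\deg N=N\cdot H^{r-1}$. For a divisor $D$ on $F$, set
$$\Gamma(D,N)=\{f\in H^0(F,D)\subset\mathbb L:\ v(f)\ge-v(N)\text{ for all }v\in\mathcal V\}.$$
Since $H$ is ample, every element of $H^0(F,D)$ has a $\mathbb K^*$-multiple in $\Gamma(D,N+jH)$ for $j\gg0$.

**Step 1: normalization.** Let
$$\mu=\inf\{\deg N/a:\ a\ge1,\ \Gamma(aL,N)\ne0\}.$$
This infimum is finite. Indeed, let $L^\sharp$ be the closure of the transform of $L$ on the generic fibre of $\pi$. If $0\ne f\in\Gamma(aL,N)$, then $\operatorname{div}f+aL^\sharp+\pi^*N$ is effective, apart from components whose image has codimension at least two. Intersecting with $\mathcal A^d(\pi^*H)^{r-1}$, for $\mathcal A$ ample on $\mathcal Z$, kills those components and bounds $\deg N/a$ from below.

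Choose $b$ and $N$ with $\Gamma(bL,N)\neq0$ and $\deg N/b\le\mu+1$. After a linear equivalence, $N$ is supported on a fixed finite set of prime divisors generating $\operatorname{Cl}(\mathcal Y)$. Put $N_0=\lceil N/b\rceil$, so that $\deg N_0\le\mu+C$. Write
$$\Gamma_{a,j}=\Gamma(aL,\ aN_0+jH).$$
There is a nonzero $s\in\Gamma_{b,0}$. Moreover,
$$c\in\mathbb K^*,\quad c=u/u',\quad u,u'\in\Gamma_{a,j}\quad\Longrightarrow\quad\deg(c)_\infty\le C(a+j). \tag{5}$$
To see this, note that $u'=u/c$ lies in $\Gamma(aL,\,aN_0+jH-(c)_\infty)$, and apply the definition of $\mu$.

**Step 2: $\Gamma_{d+2,j_0}$ spans a very ample system for a bounded $j_0$.**

Let $\nu$ be the infimum of the numbers $\lambda=j/a\ge0$ such that $\Gamma_{a,j}$ generates $\mathcal O_F(aL)$. It is finite. Take one such $\lambda=j/a$.

We have $K_F+B_F=-\rho^{-1}\sum w_i\operatorname{div}_Ff_i$. So the $e$-admissible functions are the local sections of $h_e\mathcal O_F(G_e)$, where
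$$h_e=\prod_i f_i^{-\lfloor(q-1)w_i/\rho\rfloor},\qquad G_e=\Big\lfloor\sum_i\{(q-1)w_i/\rho\}\operatorname{div}_Ff_i\Big\rfloor .$$
Only finitely many divisors $G_e$ occur. Each module $\bigoplus_{l\ge0}H^0(F,lL+G_e)$ is finite over the graded $\mathbb K$-algebra generated by $\Gamma_{a,j}$. Hence there is a number $\kappa$, independent of $l$ and $e$, such that
$$H^0(F,lL+G_e)\ \text{ is spanned by }\ \Gamma\big(lL+G_e,\ lN_0+(l\lambda+\kappa)H\big). \tag{6}$$
The number $\kappa$ need not be bounded.

Put $n_e=\lceil\delta(q-1)/b\rceil$. For $m\in\{d+1,d+2\}$ put $l=qm-bn_e$. By (c), the map
$$\mathrm{Fr}^e_*\mathcal O_F(lL+G_e)\longrightarrow\mathcal O_F(mL),\qquad u\mapsto T^e(h_es^{n_e}u),$$
is surjective for sufficiently divisible $e$. Since $\delta<1$, Serre vanishing gives $H^i(F,(l-iq)L+G_e)=0$ for $1\le i\le d$ and large $e$. So the source is $0$-regular with respect to $L$, and hence globally generated.

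The image $W_m\subset H^0(F,mL)$ of its global sections is therefore base point free. Also $W_{d+2}\supset W_{d+1}\cdot H^0(F,L)$, so $W_{d+2}$ is very ample.

Since $\mathbb K=\bigoplus\mathbb K^qt^{\mathbf b}$, the space $W_m$ is spanned by the elements $T^e(z)$ with
$$z=t^{\mathbf b}h_es^{n_e}u,\qquad \mathbf b\in[0,q)^r,$$
and $u$ in the spanning set (6). By (4),
$$v(z)\ge-qm\,v(N_0)-(rq+q+l\lambda+\kappa)\,v(H)\qquad(v\in\mathcal V).$$
By (2) and (4), $T^e(z)\in\Gamma_{m,j'}$ with $j'=\lceil r+2+(l\lambda+\kappa)/q\rceil$. As $l/q\to m-\delta$, for large $e$ we obtain
$$j'\le(m-\delta)\lambda+r+4. \tag{7}$$

Take $m=d+1$. The definition of $\nu$ gives $m\nu\le(m-\delta)\lambda+r+4$. Letting $\lambda\to\nu$, we get
$$\nu\le(r+4)/\delta .$$
Now take $\lambda\le\nu+1$ and $m=d+2$. Then (7) proves the claim.

**Step 3: $p$-basis expansions have bounded poles.**

Choose a basis $s_0,\dots,s_\ell\in\Gamma_{d+2,j_0}$ of $W_{d+2}$. By (a), $\ell$ is bounded. Re-embed $F$ in $\mathbb P^\ell_{\mathbb K}$, with affine coordinates $y_j=s_j/s_0$.

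Let $\mathcal W$ be the union of $\mathcal V$ and the set of prime divisors of $F$. Define non-negative integers
$$m_v=\begin{cases}v(s_0)+(d+2)v(L),&v\text{ a prime divisor of }F,\\ v(s_0)+(d+2)v(N_0)+(j_0+1)v(H),&v\in\mathcal V,\end{cases}$$
and put
$$R_a=\{f\in\mathbb L: v(f)\ge-am_v\text{ for all }v\in\mathcal W\}=s_0^{-a}\,\Gamma_{a(d+2),\,a(j_0+1)}.$$
These additive groups increase with $a$ and satisfy $R_aR_{a'}\subset R_{a+a'}$. All $y_j$ and $t_j$ lie in $R_1$.

Say that a top form $\eta$ has *bounded poles* if $v(\eta)\ge-Cm_v$ for all $v\in\mathcal W$. By (b) and (4), $v(\Theta_i)\le(\rho+1)m_v$. So a product of $\rho$ forms with bounded poles, divided by $\Theta_i$, lies in $R_C$.

Choose a $p$-basis $x_1,\dots,x_{r+d}$ of $\mathbb L$ among the $t_j$ and $y_j$. Then $v(dx)\ge-2(r+d)m_v$, so
$$\theta_i:=(dx)^\rho/\Theta_i\in R_C .$$
Let $Q$ be a bounded power of $p$, let $f\in R_C$, and expand $f=\sum f_{\mathbf a}^Qx^{\mathbf a}$. By (1) and (2), the form $f_{\mathbf a}\,dx$ has bounded poles. Therefore, with a larger $C$,
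$$\theta_1f_{\mathbf a}=\frac{(f_{\mathbf a}\,dx)(dx)^{\rho-1}}{\Theta_1}\in R_C. \tag{8}$$

**Step 4: linear relations have bounded height.**

Let $a$ be bounded. Suppose $z_1,\dots,z_h\in R_a$ are linearly independent over $\mathbb K$, and that $z=\sum c_jz_j\in R_a$ with $c_j\in\mathbb K$. We claim that the nonzero $c_j$ have polar divisors of bounded degree. Note that $R_a\subset H^0(F,\mathcal O(a))$, so $h$ is bounded.

We first show that the $z_j$ remain independent over the compositum $\mathbb K\mathbb L^Q$, for a bounded power $Q$ of $p$. Consider pointed subschemes $o\in Z\subset\mathbb P^\ell$ with the finitely many relevant Hilbert polynomials. They are parametrized by a scheme of finite type over $\mathbb F_p$. The locus where $Z$ is geometrically irreducible and has no embedded points is constructible. So is, for each $Q$, the locus where
$$H^0(Z,\mathcal O(a))\longrightarrow\mathcal O(a)\otimes\mathcal O_{Z,o}/\mathfrak m_o^Q$$
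is injective. The latter loci increase with $Q$, and by Krull's intersection theorem they cover the former. Compactness of the constructible topology gives a single $Q$ that works.

Apply this to $Z=F\otimes_{\mathbb K}\mathbb L$ with its tautological point $o$. This scheme is geometrically irreducible because $\mathbb K$ is algebraically closed in $\mathbb L$. It has no embedded points because $F$ has none. For $\epsilon\in\mathbb K\mathbb L^Q$ we have $1\otimes\epsilon-\epsilon\otimes1\in\mathfrak m_o^Q$. So a relation $\sum\epsilon_jz_j=0$ over $\mathbb K\mathbb L^Q$ gives
$$\sum z_j\otimes\epsilon_j=\sum(z_j\otimes1)(1\otimes\epsilon_j-\epsilon_j\otimes1)\in\mathfrak m_o^Q .$$
By the choice of $Q$, all $\epsilon_j$ vanish.

Now consider the equation
$$z=\sum_{j}\ \sum_{\mathbf b\in[0,Q)^r}\zeta_{j\mathbf b}^Q\,t^{\mathbf b}z_j$$
in unknowns $\zeta_{j\mathbf b}\in\mathbb L$. It has a solution, obtained by expanding the $c_j$ in the $p$-basis $t$. Expanding both sides in the $p$-basis $x$ turns it into the equivalent linear system
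$$\theta_1z_{\mathbf a}=\sum_{j,\mathbf b}\zeta_{j\mathbf b}\cdot\theta_1(t^{\mathbf b}z_j)_{\mathbf a}\qquad(\mathbf a\in[0,Q)^{r+d}).$$
This system has bounded size, and by (8) its coefficients lie in $R_C$. By Cramer's rule it has a solution whose entries are quotients of elements of $R_C$.

For that solution, independence over $\mathbb K\mathbb L^Q$ forces $c_j=\sum_{\mathbf b}\zeta_{j\mathbf b}^Qt^{\mathbf b}$. So $c_j$ is a quotient of elements of $R_C$, and (5) proves the claim.

**Step 5: counting.** By Mumford's regularity bound, we can fix $a$, independent of the model, such that:

- $F\subset\mathbb P^\ell$ is cut out by forms of degree $a$;
- forms of degree $a$ surject onto $H^0(F,\mathcal O(a))$;
- all $\theta_i$ lie in $R_a$.

List the monomials of degree at most $a$ in the $y_j$, followed by the $\theta_i$. Record $\ell$, the space of $\mathbb K$-linear relations in this list, and the ordered choice of $x$ among the $t_j,y_j$.

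Over a finite field there are finitely many effective divisors of bounded degree. Hence finitely many $c\in\mathbb K$ have a polar divisor of bounded degree. Step 4, applied to a maximal independent sublist, shows that there are finitely many possible records.

A record determines the subscheme $F\subset\mathbb P^\ell$ and expresses each $\theta_i$ as a polynomial in $y$. So two models with the same record are related by an isomorphism $\gamma$ that matches $y$, $dx$ and the $\theta_i$. It therefore preserves $\Theta_i=(dx)^\rho/\theta_i$, as required.

If $r=0$, then $\mathbb K$ is finite. Take $\mathcal V=\emptyset$ and any basis of $H^0(F,(d+2)L)$ in Step 3, and go directly to Step 5. ∎

## 4. From the generic fibre to the total space

A *birational contraction* is a birational map whose inverse contracts no divisor.

**Proposition 4.1.** *Let $g:X'\to Y$ be a contraction of normal projective $k$-varieties, with $\dim X'=n$. Fix a very ample divisor $H$ on $Y$, an effective divisor $M$ on $X'$ without vertical components, and $c>0$.*

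*Consider all birational contractions $X'\dashrightarrow Z$ over $Y$, with $Z$ normal and projective, and all very ample divisors $L$ on $Z$ such that:*

- *$(L+g_Z^*H)^n\le c$, where $g_Z:Z\to Y$ is the structure morphism;*
- *the transform $L'$ of $L$ on $X'$ is linearly equivalent to $M$ on the generic fibre of $g$.*

*Then, for some $m\geq1$ depending only on $g$, the divisors $mL'$ lie in finitely many algebraic equivalence classes.*

*Proof.* We may assume $r=\dim Y\ge1$. Put $d=n-r$. Write $v\mid P$ if the prime divisor $v\subset X'$ maps onto the prime divisor $P\subset Y$. The multiplicities $v(P)$ are bounded by the degree of the generic fibre in a fixed embedding of $X'$. Let $m$ be a common multiple of them. Fix a $k(Y)$-basis $u_1,\dots,u_h$ of the sections of $mM$ on the generic fibre.

*Claim.* There is an effective divisor $D$ on $Y$ such that, for $v\mid P$ and $c_j\in k(Y)$,
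$$v\Big(\sum c_ju_j\Big)\ge0\quad\Longrightarrow\quad\operatorname{ord}_Pc_j\ge-\operatorname{ord}_PD\ \text{ for all }j. \tag{9}$$

By generic freeness, choose nonempty affine open sets $U\subset Y$ and $X^\circ\subset g^{-1}(U)$ such that the $u_j$ are regular on $X^\circ$, the module $\mathcal O(X^\circ)/\sum\mathcal O(U)u_j$ is free over $\mathcal O(U)$, and the fibres of $g$ over $U$ are irreducible.

Suppose $P$ meets $U$. Then there is a unique $v\mid P$. If $\min_j\operatorname{ord}_Pc_j=0$, then $\sum c_ju_j$ is not divisible by a uniformizer of $P$ in the normal ring $\mathcal O(X^\circ)\otimes\mathcal O_P$. So $v(\sum c_ju_j)<v(P)$. Rescaling gives (9) with $\operatorname{ord}_PD=0$.

Finitely many $v\mid P$ remain. For each of them, the ring $\mathcal O_v\otimes_{\mathcal O_P}\widehat{\mathcal O}_P$ is Noetherian. It is a domain, because the generic fibre is geometrically irreducible and $\widehat{k(Y)}_P/k(Y)$ is separable. So it injects into its completion $\widehat{\mathcal O}_v$. Thus the $u_j$ are linearly independent over $\widehat{k(Y)}_P$ inside $\widehat{k(X')}_v$. All norms on a finite-dimensional space over a complete field are equivalent, and this gives (9) for a suitable coefficient of $D$. The claim is proved.

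Now write $mL'\sim mM+V$, where $V$ is vertical with coefficients $V_v$ divisible by $m$. Define an integral divisor on $Y$ by
$$N=\sum_P\Big(\min_{v\mid P}\frac{V_v}{v(P)}\Big)P .$$
The pushforward of $mM+V$ to $Z$ is linearly equivalent to $mL$. It dominates $g_Z^*N$, apart from components whose image in $Y$ has codimension at least two. Intersecting with $L^d(g_Z^*H)^{r-1}$ gives $N\cdot H^{r-1}\le mc$.

Let $u=\sum c_ju_j$ be a global section of $mM+V$. Apply (9), after rescaling, to a divisor $v\mid P$ attaining the minimum. This gives $c_j\in H^0(Y,N+D)$.

Consequently, a quotient of two nonzero coefficients of such sections has polar divisor of bounded degree on $Y$. It is then a quotient of two sections of a bounded multiple of $H$, so its polar divisor on $X'$ also has bounded degree. The degree of the polar divisor is subadditive under sums and products, and invariant under inversion. Since the $u_j$ are fixed, the quotient $u/u'$ of any two nonzero global sections has polar divisor of bounded degree on $X'$.

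The system $|mL'|$ has no fixed component. So for general $u,u'$ this polar divisor belongs to $|mL'|$. Effective divisors of bounded degree form finitely many algebraic equivalence classes. ∎

## 5. Proofs of Theorems A and B

**Theorem 5.1.** *Let $(X,B)$ be as in Theorem A, of dimension $n$, and let $\sigma,c>0$. Consider triples $(Z,B_Z,L)$, where $(Z,B_Z)$ is a strongly $F$-regular, $\sigma$-regular crepant model of $(X,B)$, and $L$ is very ample with $L^n\le c$ and $B_Z\cdot L^{n-1}\le c$. There are finitely many such triples, up to isomorphisms of pairs preserving the numerical class of $L$.*

*Proof.* Suppose there is an infinite sequence of pairwise non-isomorphic triples. We may pass to subsequences. We may also replace all the $L$ by divisors numerically equivalent to one fixed positive multiple of them.

**Step 1: a common model.** Write $K_X+B\sim_{\mathbb R}g^*A$, where $g:X\to Y$ is a contraction and $A$ or $-A$ is ample. By the rigidity lemma, each $Z$ has an induced contraction $g_Z:Z\to Y$, with $K_Z+B_Z\sim_{\mathbb R}g_Z^*A$.

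Fix a very ample $H$ on $Y$. Adjunction on a general curve section bounds $|K_Z\cdot L^{n-1}|$. Hence $g_Z^*H\cdot L^{n-1}$ is bounded. The Khovanskii–Teissier inequality then bounds $(L+g_Z^*H)^n$.

For a prime divisor $E$ over $X$, put $b_E=1-\operatorname{ld}(E)$. By Lemma 2.2 there is a normal projective model $X'\to X$ containing every $E$ with $b_E\ge0$. Each map $X'\dashrightarrow Z$ is then a birational contraction. So every Cartier divisor $D$ on $Z$, with transform $D'$, satisfies
$$H^0(X',D')=H^0(Z,D). \tag{10}$$
By Lemma 2.3, the Albanese maps of $X'$ and $Z$ are morphisms. Hence:

$(*)$ *Every algebraically trivial divisor class on $X'$ is the transform of a numerically trivial line bundle on $Z$.*

Fix finitely many divisors that generate the Weil divisors of $X'$ modulo algebraic equivalence. By $(*)$, we may twist $L$ by a numerically trivial bundle so that its transform $L'$ is an integral combination of them. After passing to a fixed multiple, $L$ is again very ample.

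**Step 2: the forms.** Choose a rational $n$-form $\omega_X$ and write
$$\operatorname{div}\omega_X+B+\sum_j\alpha_j\operatorname{div}\phi_j=g^*A,\qquad\alpha_j\in\mathbb R,\quad\phi_j\in k(X)^*.$$
For each horizontal $E\subset X'$ with $b_E\ge0$, consider the inequality
$$\operatorname{ord}_E\omega_X+\sum_j\alpha'_j\operatorname{ord}_E\phi_j\le0 .$$
Only finitely many of these are nontrivial, so they define a rational polyhedron containing $(\alpha_j)$. Write $(\alpha_j)$ as a convex combination, with weights $w_i$, of rational points of this polyhedron.

Clearing denominators gives $\rho\geq1$ and functions $f_i$ such that
$$b_E=\operatorname{ord}_E(g^*A)-\rho^{-1}\sum_iw_i\operatorname{ord}_E(f_i\omega_X^\rho) \tag{11}$$
for every $E$ over $X$. Moreover, $\operatorname{ord}_E(f_i\omega_X^\rho)\le0$ whenever $E$ is horizontal and $b_E\ge0$.

**Step 3: descent.** Choose a finitely generated subfield $k_0\subset k$ over which the following are defined: the morphism $X'\to Y$, the form $\omega_X$, the $f_i$, the chosen generating divisors, and each component of the crepant boundary on $X'$.

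By (10), $Z$ is the image of the map given by $|L'|$. So $Z$, its embedding, and $g_Z$ are all defined over $k_0$.

Put $\mathbb K=k_0(Y)$ and $\mathbb L=k_0(X')$. Let $\tau$ be a $p$-basis of $k_0$, and put $\omega=d\tau\wedge\omega_X$ and $\Theta_i=f_i\omega^\rho$. We check that the generic fibre $F$ of $Z_{k_0}\to Y_{k_0}$ is a polarized model in the sense of Section 3.

(a) The varieties $Z\subset\mathbb P^{\ell_0}\times Y$ have bounded degree, for a fixed $\ell_0$. They form a bounded family, so their fibres over $Y$ have finitely many Hilbert polynomials.

(b) The variety $Z_{k_0}$ is smooth in codimension one, so $\omega$ and $\omega_X$ have the same divisor on it. Step 2 gives (b), and shows that $B_F$ is the restriction of $B_Z$.

(c) Choose $\delta\in(0,1)$ with $\delta\deg F\le\sigma$ for all $F$. Let $0\ne s\in H^0(F,bL)$. Over a small smooth open set $U\subset Y$, it defines an effective Cartier divisor $D\subset g_Z^{-1}(U)$ that is flat over $U$ with equidimensional fibres. For a closed point $z\in D$ over $y\in U$,
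$$\operatorname{mult}\mathcal O_{D,z}\le\operatorname{mult}\mathcal O_{D_y,z}\le\deg D_y=b\deg F .$$
The first inequality holds because $D_y$ is cut out by part of a system of parameters. By $\sigma$-regularity and quasi-compactness, $s^{\lceil\delta(q-1)/b\rceil}$ splits everywhere on $g_Z^{-1}(U)$ for sufficiently divisible $e$.

This splitting descends to $k_0$. Indeed, $Z\to Z_{k_0}$ is faithfully flat, so the corresponding map $\mathcal O_F\to\mathrm{Fr}^e_*\mathcal O_F(\lceil(q-1)B_F\rceil)$ is pure. A pure map of coherent sheaves splits locally.

**Step 4: conclusion.** By Theorem 3.1, after passing to a subsequence, the polarized generic fibres $(F,(d+2)L)$ are all isomorphic by maps preserving the $\Theta_i$. These maps are birational self-maps of $X$ over $Y$ that fix the forms $f_i\omega_X^\rho$. By (11), they are crepant.

Compose the maps $X\dashrightarrow Z$ with them. The new maps $X'\dashrightarrow Z$ are still birational contractions over $Y$, so (10) and $(*)$ still hold. The transforms of the divisors $(d+2)L$ are now linearly equivalent on the generic fibre of $X'\to Y$.

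By Proposition 4.1, two distinct members $(Z_1,B_1,L_1)$ and $(Z_2,B_2,L_2)$ of the sequence have $mL_1'$ algebraically equivalent to $mL_2'$, for some $m\ge1$. By $(*)$,
$$mL_1'\sim(mL_2+P)'$$
with $P$ numerically trivial on $Z_2$. By (10), the birational map $Z_1\dashrightarrow Z_2$ identifies the section rings of the ample divisors $mL_1$ and $mL_2+P$. It is therefore an isomorphism, and it matches the numerical classes of $L_1$ and $L_2$. Being crepant, it also matches $B_1$ and $B_2$. This is a contradiction. ∎

**Proof of Theorem B.** For part 1, apply Lemma 2.1 and Theorem 5.1 with $(Z,B_Z)=(X,B)$.

For part 2, the negativity lemma on a common normal model shows that a birational map between smooth projective varieties with nef canonical classes is crepant. Smooth varieties of dimension $n$ are $(p^{-n}/2)$-regular: in the proof of Lemma 2.1, take étale coordinates, $c=1$ and $e_0=1$. So Theorem 5.1 applies. ∎

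**Proof of Theorem A.** We may assume that there is a relatively very ample line bundle $\mathcal L$. The numbers $\mathcal L_s^n$ and $\mathcal B_s\cdot\mathcal L_s^{n-1}$ are bounded.

(1) By Theorem B, for each $s\in\operatorname{Iso}_{(X,B)}$ we can choose an isomorphism of pairs $\varphi:X\to\mathcal X_s$ such that $\varphi^*\mathcal L_s$ lies in a fixed finite set of numerical classes. The graphs of these maps have finitely many Hilbert polynomials. They therefore lie in a finite type open subscheme of $\operatorname{Isom}_S(X\times S,\mathcal X)$. The condition $\varphi_*B=\mathcal B_s$ is constructible on that subscheme, and Chevalley's theorem concludes.

(2) By Lemma 2.1, all closed fibres are $\sigma$-regular for one $\sigma$. By Theorem 5.1, those over $\operatorname{Bir}_{(X,B)}$ form finitely many isomorphism classes. Each of these pairs satisfies the hypotheses of Theorem A. So $\operatorname{Bir}_{(X,B)}$ is a finite union of sets that are constructible by (1). ∎

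## 6. Proof of Theorem C

*Constructibility in characteristic zero.* By Noetherian induction, it suffices to show that $\Sigma$ contains a dense open set when $S$ is integral and $\Sigma$ is dense. In that case the generic fibre is geometrically integral. After resolving it and shrinking $S$, we may assume that $S$ and $\mathcal X\to S$ are smooth.

By [HMX, Theorem 1.2], a smooth projective family over a smooth variety has a relative good minimal model as soon as one closed fibre has a good minimal model. Let $\mathcal X'\to S$ be such a model. After shrinking $S$, its fibres are terminal, have semiample canonical class, and are birational to the fibres of $\mathcal X$.

Birational terminal minimal models are crepant. So $\Sigma$ is the crepant birational locus, in $\mathcal X'\to S$, of a good minimal model of $X$. It is constructible by [S3, Theorem A]. Being dense, it contains a dense open set.

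*Constructibility in characteristic $p$.* We may discard the components of $S$ over which the fibres are not connected. Then $\Sigma=\operatorname{Bir}_{(X,0)}$, and Theorem A applies.

*Closedness.* We use the specialization argument of Matsusaka and Mumford. Birationality of two $k$-varieties is unaffected by extending the algebraically closed field, so we may assume $k$ is uncountable. By constructibility, we may assume that $S$ is a smooth curve and that $\Sigma$ is cofinite.

The graphs of birational maps $X\dashrightarrow\mathcal X_s$ lie in countably many bounded families, so one of these families dominates $S$. After a finite base change, $\mathcal X$ is birational to $X\times S$ over $S$.

For any $s\in S(k)$, the divisor $X\times\{s\}$ is then a divisor over the smooth variety $\mathcal X$, with centre in $\mathcal X_s$. It is not ruled, because $X$ has a nonzero pluricanonical form. Exceptional divisors over smooth varieties are ruled, by Abhyankar's theorem [Ko, VI.1.2]. So its centre is $\mathcal X_s$, and $s\in\Sigma$. ∎

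## 7. The hypotheses of Theorem A

Suppose $\operatorname{char}k=p$ and $k\ne\overline{\mathbb F}_p$. Let $E$ be an elliptic curve with a non-torsion point $x$. Put $A=E\times E$ and $u=(x,0)$. The orbit $\operatorname{Aut}(A,0)\,u$ is infinite, and all its points are defined over one finitely generated field. So it is not constructible.

- In the family of blow-ups of $A$ at $0$ and a second point, this orbit is the isomorphism locus of the fibre at $u$. So the hypothesis on $K_X$ cannot be dropped, even for smooth surfaces with $K_X$ effective.
- For $P\in\operatorname{Pic}^0(A)\cong A$, take $\mathbb P(\mathcal O\oplus P)$ with $B$ the sum of the two natural sections. These pairs are log smooth and $F$-pure, with $K+B\sim0$. Their isomorphism loci are again such orbits. So strong $F$-regularity cannot be weakened to $F$-purity.
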